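\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\title{{\bfseries Elementary constructions of real algebraic surfaces with many handles in $(\mathbb{CP}^1)^3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\maketitle

\begin{abstract}
Renaudineau proved that Viro's conjecture fails for real surfaces of tridegree $(4,4,2)$ in $(\CP^1)^3$, and that the classical upper bound on the first Betti number is asymptotically sharp in tridegree $(2k,2l,2)$. We reprove both theorems by small perturbations of explicit polynomials, with no gluing theorem and no transversality theorem. The asymptotic result is obtained in every tridegree $(d_1,d_2,2)$, with explicit constants.
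\end{abstract}

\section{Introduction}
We write $\R X$ for the set of real points of a real algebraic variety $X$, and $b_i$ for Betti numbers over $\Z/2\Z$. If $X$ is a nonsingular simply-connected projective real surface, the Smith--Thom and Comessatti inequalities (see \cite{DK}) give
\begin{equation}\label{bound}
b_1(\R X)\leq h^{2,0}(X)+h^{1,1}(X).
\end{equation}
Viro proposed that the first summand could be dropped.

\begin{conjecture}[O. Viro]
Every such surface satisfies $b_1(\R X)\leq h^{1,1}(X)$.
\end{conjecture}

For double planes this is a form of Ragsdale's conjecture, which Itenberg disproved in \cite{It}. Brugall\'e \cite{Br} later showed that (\ref{bound}) is asymptotically sharp for double planes. His construction starts from a family of reducible curves obtained through the Riemann existence theorem. Renaudineau \cite{Re1} recovered these curves by tropical modifications.

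We consider nonsingular real surfaces $X\subset(\CP^1)^3$ of tridegree $(d_1,d_2,2)$. Their Hodge numbers are
$$
h^{2,0}(X)=(d_1-1)(d_2-1),\qquad h^{1,1}(X)=6d_1d_2-2d_1-2d_2+4,
$$
so that (\ref{bound}) reads $b_1(\R X)\leq 7d_1d_2-3d_1-3d_2+5$. Our purpose is to give elementary proofs of the two main theorems of Renaudineau's paper \cite{Re2}. Let $S$ be the sphere and $S_g$ the closed orientable surface of genus $g$.

\begin{theorem}\label{thm442}
Some nonsingular real surface $X$ of tridegree $(4,4,2)$ in $(\CP^1)^3$ has real part
$$
\R X\simeq 3S\sqcup 2S_2\sqcup S_{40}.
$$
\end{theorem}

For this surface $b_1(\R X)=88=h^{1,1}(X)+4$. The total Betti numbers of $\R X$ and $X$ are $100$ and $104$, so $X$ is an $(M-2)$-surface.

\begin{theorem}\label{thmasympt}
For all $d_1,d_2\geq3$, some nonsingular real surface $X$ of tridegree $(d_1,d_2,2)$ in $(\CP^1)^3$ satisfies
$$
b_1(\R X)\geq 7d_1d_2-18d_1-12d_2+30.
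$$
\end{theorem}

In \cite{Re2}, Theorem \ref{thmasympt} is proved for $(d_1,d_2)=(2k,2l)$, with unspecified lower order terms. That proof needs a curve of bidegree $(4k,4l)$ whose $2kl$ nodes form a complete intersection. It is built from Brugall\'e's curves by extending Shustin's gluing theorem \cite{Sh} to triples of curves, which in turn needs a transversality theorem based on the Riemann--Roch formula.

We avoid the condition on the nodes. The surface $Az^2+2Bz+C=0$ has discriminant $AC-B^2$. Taking for $B$ a small constant, we see that it is enough to find any two polynomials $A$ and $C$ such that $\{AC>0\}$ has many components. We write Brugall\'e's two curves by explicit formulas, and deform them into two curves exchanged by an involution. We then multiply the components by substituting an oscillating rational function for one variable. Theorem \ref{thm442} is derived from the same formulas. There only two nodes have to be kept, and Hermite interpolation suffices for this.

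Several ideas are borrowed. The form of the reducible curves and the use of their mirror images come from \cite{Br}. The layout of the curve of bidegree $(8,8)$ in Section \ref{sec442} is modelled on \cite{Re2}, and the passage from this curve to a surface is a variant of the perturbation of a double surface used there. Reading a polynomial at several scales is the idea behind Viro's method \cite{Vi}. Substituting an oscillating function is in the spirit of Chmutov's use of Chebyshev polynomials \cite{Ch}, and the last step of Section \ref{sec442} is Harnack's construction \cite{Ha}. None of the results of these papers is used in the proofs.

Section \ref{secdisc} relates a surface to its discriminant, and Section \ref{seccurves} gives the equations of the reducible curves. Theorem \ref{thmasympt} is proved in Section \ref{secasympt}. Theorem \ref{thm442} is proved in Section \ref{sec442}, with the help of a curve constructed in Section \ref{seccubic}.

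\section{Surfaces of tridegree $(d_1,d_2,2)$ and their discriminants}\label{secdisc}
All polynomials are real. A polynomial \emph{of bidegree $(d_1,d_2)$} has degrees at most $d_1$ and $d_2$ in its two variables, and is identified with its homogenization of that bidegree. Small parameters are positive, and each is chosen after the previous ones have been fixed. A \emph{crossing} of a curve is an ordinary double point with two real branches.

A polynomial $D$ with both degrees even has a well-defined sign on the torus $T=(\RP^1)^2$. Put
$$
Y(D)=\{D\leq0\}\subset T .
$$
To a triple $A,B,C$ of polynomials of bidegree $(d_1,d_2)$ we associate
$$
X=\{Az^2+2Bz+C=0\}\subset(\CP^1)^3,\qquad D=AC-B^2 .
$$
Call the triple \emph{generic} if $X$ is nonsingular and $A,B,C$ have no common zero in $(\CP^1)^2$. Generic triples are dense, by Bertini's theorem.

\begin{lemma}\label{lemdisc}
Assume that $(A,B,C)$ is generic and $Y(D)\neq T$. Then $\R X$ projects onto $Y(D)$. Over each component $Y$ of $Y(D)$ lies exactly one component of $\R X$, and its first Betti number is $2b_1(Y)$. If $d_1$ and $d_2$ are even, then $\R X$ is orientable.
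\end{lemma}

\begin{proof}
Near any point of $(\CP^1)^2$ we may assume $A\neq0$, after a real projective change of $z$. Then $X$ has equation $(Az+B)^2=-D$. Hence the curve $\{D=0\}$ is nonsingular, and $\R X\to Y(D)$ is a double covering folded along the boundary.

Each component $Y$ has nonempty boundary. Paths in $Y$ can be lifted, and a boundary point has only one preimage, so the preimage of $Y$ is connected. It is a closed surface of Euler characteristic $2\chi(Y)=2-2b_1(Y)$, which gives its first Betti number. If $d_1$ and $d_2$ are even, the equation of $X$ has a well-defined sign, so $\R X$ is two-sided in the orientable manifold $(\RP^1)^3$.
\end{proof}

\begin{corollary}\label{corAC}
Let $A$ and $C$ have bidegree $(d_1,d_2)$, and suppose that $\{AC>0\}\subset\R^2$ has at least $N\geq1$ bounded components. Then there is a nonsingular real surface $X$ of tridegree $(d_1,d_2,2)$ with $b_1(\R X)\geq 2N-2$.
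\end{corollary}

\begin{proof}
Pick a point in each of $N$ bounded components, and let $B$ be a small nonzero constant. Then $D=AC-B^2$ is positive at the chosen points and negative on the compact boundaries of the components. This remains true when $(A,B,C)$ is replaced by a nearby generic triple. So $T\setminus Y(D)$ has at least $N$ components, that is, $\dim H_2(T,Y(D))\geq N$. The exact sequence $H_2(T)\to H_2(T,Y(D))\to H_1(Y(D))$ gives $b_1(Y(D))\geq N-1$, and Lemma \ref{lemdisc} applies.
\end{proof}

\section{Explicit equations for Brugall\'e's curves}\label{seccurves}
Fix $n\geq2$. For small $\delta$, and then small $\varepsilon$, put
$$
a=\prod_{i=1}^n(x-i),\qquad c_0=\prod_{i=1}^n(x+i),\qquad p=\prod_{i=1}^n(1+i\delta x)-1,
$$
$$
b=a-\varepsilon p,\qquad c=\varepsilon c_0,\qquad L=u-a(x),\qquad M=u^2-b(x)u+c(x).
$$
The leading coefficient of $b$ is $\kappa=1-\varepsilon\, n!\,\delta^n\in(0,1)$.

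\begin{lemma}\label{lemblock}
\begin{enumerate}
\item The polynomial $M(x,a(x))$ has degree $2n$, and its roots are simple and negative.
\item The polynomial $b^2-4c$ has $2n$ simple real roots. It is negative exactly on $n$ open intervals $J_1,\dots,J_n$, with $i\in J_i$ and $\overline{J_i}\subset(i-\frac12,i+\frac12)$.
\item For $x$ outside these intervals, write the roots of $M(x,\cdot)$ as $av_1$ and $av_2$, with $v_1\leq v_2$. Then
$$
v_1<\tfrac12<v_2\ \text{ if } x\leq0,\qquad 0<v_1\leq v_2<1\ \text{ if } x\geq0 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $M(x,a)=\varepsilon s$, where $s=c_0+pa$ has degree $2n$. As $\delta\to0$,
$$
s(x)\longrightarrow\prod_{i=1}^n(x+i),\qquad \delta^ns(x/\delta)\longrightarrow x^n\prod_{i=1}^n(1+ix).
$$
The first limit provides $n$ negative roots of $s$ which stay bounded. The second provides $n$ negative roots of order $1/\delta$.

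2. For small $\varepsilon$, the polynomial $b^2-4c$ is positive at $\frac12,\frac32,\dots,n+\frac12$, where it is close to $a^2$. At $1,\dots,n$ it equals $\varepsilon^2p^2-4\varepsilon c_0<0$. This locates all its $2n$ roots.

3. We have $M(x,a/2)=-a^2/4+\varepsilon(c_0+pa/2)$. The function $(c_0+pa/2)/a^2$ is bounded on $(-\infty,0]\cup\{\frac32,\dots,n+\frac12\}$. So, for small $\varepsilon$, we have $M(x,a/2)<0$ on this set, which means $v_1<\frac12<v_2$.

For $x\geq0$, both $M(x,0)$ and $M(x,a)$ are positive. Hence $v_1$ and $v_2$ never equal $0$ or $1$, and they lie in $(0,1)$ at $x=0,\frac32,\dots,n+\frac12$. Each component of $[0,\infty)\setminus\bigcup J_i$ contains one of these points, and the claim follows by continuity.
\end{proof}

\section{Surfaces with asymptotically maximal first Betti number}\label{secasympt}

\begin{proposition}\label{propAC}
For $n\geq2$ and $m\geq1$ there are polynomials $A$ and $C$ of bidegree $(n+1,2m+1)$ such that $\{AC>0\}\subset\R^2$ has at least $(7n-5)m-2n+2$ bounded components.
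\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmasympt}]
Take $n=d_1-1$ and $m=\lfloor(d_2-1)/2\rfloor$, so that $d_2-2\leq 2m\leq d_2-1$. Corollary \ref{corAC} gives a surface with
\[
b_1(\R X)\geq(7d_1-12)(d_2-2)-4d_1+6=7d_1d_2-18d_1-12d_2+30 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propAC}]
\emph{Step 1: components of $\{xuLM>0\}$.} For $x$ outside the intervals $J_i$, put $u=av$. Then
$$
xuLM=x\,a^4\,v(v-v_1)(v-v_2)(v-1).
$$
Lemma \ref{lemblock} exhibits the following components of $\{xuLM>0\}$:
\begin{itemize}
\item[(a)] $2n-1$ components where $x$ lies between two consecutive roots of $M(x,a(x))$, and $v$ lies between $v_2$ and $1$;
\item[(b)] $n-1$ components where $x$ lies between $J_i$ and $J_{i+1}$, and $v_1<v<v_2$;
\item[(c)] $n-1$ components where $x$ lies between two consecutive roots of $c$, and $v$ lies between $0$ and $v_1$.
\end{itemize}
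Their closures are compact and avoid $\{x=0\}$. In cases (a) and (b) they also avoid $\{u=0\}$.

\smallskip
\emph{Step 2: symmetrization.} For a polynomial $q$ of degree $n$, write $q^*(x)=x^nq(1/x)$. For small $\tau$, consider the involution
$$
\sigma(x,u)=\Big(\frac1{\tau x},\frac{\kappa}{\tau^nu}\Big)
$$
of $(\R^*)^2$ and the two polynomials of bidegree $(n,2)$
\begin{align*}
\tilde M&=a^*(\tau x)\,u^2-b(x)\,u+c(x),\\
\tilde L&=-\kappa^{-2}\tau^{2n}x^nu^2\,(\tilde M\circ\sigma)
=-a(x)+\kappa^{-1}b^*(\tau x)\,u-\kappa^{-2}\tau^nc^*(\tau x)\,u^2 .
\end{align*}
The product $\Psi=xu\tilde L\tilde M$ is a monomial times $\tilde M\cdot(\tilde M\circ\sigma)$. Since $\sigma$ preserves each quadrant, it preserves the set $\{\Psi>0\}$.

As $a^*(0)=1$ and $b^*(0)=\kappa$, we have $\tilde L\to L$ and $\tilde M\to M$ when $\tau\to0$. By Lemma \ref{lemblock}, the curves $\{u=0\}$, $\{L=0\}$, $\{M=0\}$ are nonsingular in $\R^2$ and meet transversally, with no triple point. On a compact set, such an arrangement changes only by a small isotopy when each equation is slightly perturbed. So the components of Step 1 persist as components of $\{\Psi>0\}$. Their images under $\sigma$ are further components, because $|x|$ is of order $1/\tau$ on them. We thus have
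\begin{itemize}
\item $6n-4$ components \emph{of the first kind}, on which $x$, $u$ and $1/u$ are bounded;
\item $2n-2$ other components, \emph{of the second kind}, on which $x$ and one of $u$, $1/u$ are bounded.
\end{itemize}

\smallskip
\emph{Step 3: substitution.} For small $t$, put
$$
Z_0(y)=\sum_{\substack{0\leq i\leq m\\ i\text{ even}}}t^{i^2}y^i,\qquad
Z_1(y)=\sum_{\substack{0\leq i\leq m\\ i\text{ odd}}}t^{i^2}y^i,\qquad Z=\frac{Z_1}{Z_0}.
$$
The function $Z$ is continuous on $\R$, is odd, and has the sign of $y$. Let $y_j=t^{-2j}$ for $0\leq j\leq m$. At $y_j$ the term of index $i$ equals $t^{(i-j)^2-j^2}$, so the term of index $j$ dominates. Hence, as $t\to0$, the value $Z(y_j)$ tends to $0$ for even $j$ and to $+\infty$ for odd $j$. Define
$$
A=x\,Z_0(y)^2\,\tilde L(x,Z(y)),\qquad C=y\,Z_0(y)^2\,\tilde M(x,Z(y)).
$$
These are polynomials of bidegree $(n+1,2m+1)$, and $AC$ has the sign of $\Psi(x,Z(y))$.

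Let $U$ be one of the components found in Step 2. Assume that $u>0$ on $U$; otherwise replace each $y_j$ by $-y_j$. The set $V=\{(x,y):(x,Z(y))\in U\}$ is a union of components of $\{AC>0\}$, and $x$ is bounded on it. For small $t$, it meets each of the $m$ strips between consecutive lines $y=y_j$, by the intermediate value theorem.

If $U$ is of the first kind, then $V$ misses all these lines, so it has at least $m$ bounded components. If $U$ is of the second kind, then $V$ misses every second line, so it has at least $\lfloor(m-1)/2\rfloor\geq (m-2)/2$ bounded components. Different $U$ give disjoint sets $V$. The total is at least
\[
(6n-4)m+(n-1)(m-2)=(7n-5)m-2n+2. \qedhere
\]
\end{proof}

\section{A surface of tridegree $(4,4,2)$ with $44$ handles}\label{sec442}
To obtain the exact topological type, we need to know the whole discriminant curve.

\begin{proposition}\label{prop88}
There are polynomials $P_0,P_1$ of bidegree $(1,2)$ and $Q_0,Q_1,Q_2$ of bidegree $(4,4)$ with the following properties, where
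$$
G=Q_0P_0^2+2Q_1P_0P_1+Q_2P_1^2,\qquad D=xG .
$$
Here $G$ has bidegree $(6,8)$ and $D$ has bidegree $(8,8)$, so the factor $x$ vanishes at both $0$ and $\infty$.
\begin{enumerate}
\item The curves $\{P_0=0\}$ and $\{P_1=0\}$ meet transversally.
\item All real singular points of $\{D=0\}$ are crossings.
\item The set $Y(D)$ has six components, with first Betti numbers $0,0,0,2,2,40$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm442}]
Put $P=P_1z-P_0$ and $Q=Q_0z^2+2Q_1z+Q_2$. The polynomial $xP^2+\lambda Q$ has tridegree $(4,4,2)$, and its discriminant is $\lambda D_\lambda$, where
$$
D_\lambda=D+\lambda(Q_0Q_2-Q_1^2).
$$
We claim that $Q_0Q_2-Q_1^2$ can be assumed negative at every crossing of $\{D=0\}$. At a common zero of $P_0$ and $P_1$ this is automatic, since $P_0,P_1$ are local coordinates and the quadratic part of $G$ is indefinite. At any other crossing we have $G=0$, so $Q$ has the root $z=P_0/P_1\in\RP^1$. Add to $Q$ a product $PK$, with $K$ a general polynomial of tridegree $(3,2,1)$. This leaves $G$ unchanged and makes that root simple at each of these finitely many points. The claim follows.

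For small $\lambda$, the real curve $\{D_\lambda=0\}$ is therefore nonsingular. Up to isotopy, $Y(D_\lambda)$ is obtained from $Y(D)$ by widening each crossing into a neck, which does not change the homotopy type. The same holds after a small generic perturbation of the coefficients of $xP^2+\lambda Q$. Lemma \ref{lemdisc} now gives $\R X\simeq3S\sqcup2S_2\sqcup S_{40}$.
\end{proof}

The proof of Proposition \ref{prop88} starts from the following deformation of $LM$, for $n=3$, which is constructed in Section \ref{seccubic}.

\begin{lemma}\label{lemcubic}
There is a polynomial $E=e_3u^3-e_2u^2+e_1u-e_0$, with all $e_i\in\R[x]$ of degree $6$, having the following properties.
\begin{enumerate}
\item The discriminant of $E$ with respect to $u$ has degree $24$. It has $20$ simple real roots and two double roots $x_1,x_2<0$. Over each of these roots, $E(x,\cdot)$ has a root of multiplicity two, different from $0$ and $\infty$, and $xuE(x,u)\leq0$ for $u$ near it. Over $x_1$ and $x_2$ these points are crossings $(x_1,u_1)$ and $(x_2,u_2)$ of $\{E=0\}$, and $u_1\neq u_2$.
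\item The polynomial $e_0$ has three simple negative roots and three positive roots $\xi_1<\xi_2<\xi_3<4$, and $e_1>0$ at all six. The only root of $E(\xi_i,\cdot)$ in $\RP^1$ is $0$. Each of $(\xi_1,\xi_2)$ and $(\xi_2,\xi_3)$ contains exactly two roots of the discriminant.
\item The polynomials $e_0,e_1,e_2$ are positive on $[4,\infty)$. The polynomial $e_3$ has six simple roots in $(4,\infty)$, and $e_3(0)=1$.
\item Each of $E(0,\cdot)$ and $E(\infty,\cdot)$ has three distinct nonzero real roots.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop88}]
\emph{Step 1: folding.} For small $t$, substitute $u=t(y+1/y)$ and put
$$
F(x,y)=y^3E(x,u),\qquad D_0=xF,
$$
of bidegrees $(6,6)$ and $(8,6)$. The sign of $D_0$ is that of $xuE(x,u)$. The map $y\mapsto u$ sends $\RP^1$ two-to-one onto $\{|u|\geq2t\}\subset\RP^1$, with folds at $y=\pm1$. So the real multiple roots of $F(x,\cdot)$ have two sources.

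First, each of the $22$ double roots in Lemma \ref{lemcubic}(1) has two preimages. This gives $40$ ordinary vertical tangencies and $4$ crossings of $\{F=0\}$. Near each of them, $D_0\leq0$ on the vertical line through it.

Second, there is an ordinary vertical tangency at $(x,\pm1)$ whenever $E(x,\pm2t)=0$. By Lemma \ref{lemcubic}(2), this happens at twelve values of $x$, one on each side of each root of $e_0$. There $\partial E/\partial u$ is close to $e_1>0$, so on the vertical line $D_0$ has locally the sign of $x$.

Call a tangency \emph{negative} or \emph{positive} according to this local sign. We have found $46$ negative tangencies and $6$ positive ones, and the four crossings are the only real singular points of $\{F=0\}$.

Let $\nu(x)$ be the Euler characteristic of the fibre of $Y(D_0)$ over $x$. By additivity of the Euler characteristic,
$$
\chi(Y(D_0))=\sum_{x\in\RP^1}\Big(\nu(x)-\frac{\nu(x^-)+\nu(x^+)}2\Big).
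$$
The fibres over $0$ and $\infty$ are circles, and the neighbouring fibres consist of three arcs, by Lemma \ref{lemcubic}(4). All other contributions are local:
\begin{center}
\begin{tabular}{l|c|c}
 & number & contribution of each\\ \hline
negative tangency & $46$ & $1-(1+2)/2=-1/2$\\
positive tangency & $6$ & $1-(0+1)/2=1/2$\\
crossing of $\{F=0\}$ & $4$ & $1-(2+2)/2=-1$\\
circle $x=0$ or $x=\infty$ & $2$ & $0-(3+3)/2=-3$
\end{tabular}
\end{center}
Hence $\chi(Y(D_0))=-30$.

Since $D_0(x,0)=t^3xe_3(x)\leq0$ for $x\leq0$, the two circles lie in one component $Y_0$ of $Y(D_0)$. Any other component contains two positive tangencies, at its leftmost and rightmost points. The fibres over $\xi_1,\xi_2,\xi_3$ are empty, and the positive tangencies lie one on each side of each $\xi_i$. So there are exactly two other components: $Y_1$ over $(\xi_1,\xi_2)$ and $Y_2$ over $(\xi_2,\xi_3)$. Each contains two positive and four negative tangencies. Therefore
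$$
\chi(Y_1)=\chi(Y_2)=-1,\qquad\chi(Y_0)=-28 .
$$

We need one more feature of $Y_0$. With $w=1/u=y/(t(1+y^2))$ we have
$$
F=t^3(1+y^2)^3(e_3-e_2w+e_1w^2-e_0w^3).
$$
For $x\geq4$, the last factor decreases strictly from $+\infty$ to $e_3(x)$ as $w$ increases from $-\infty$ to $0$. When $y$ runs over $[-1,0]$, the value of $w$ increases from $-1/(2t)$ to $0$. As $t$ is small, the part of $Y(D_0)$ in $[4,\infty)\times[-1,0]$ consists of three half-discs, which do not reach $y=-1$. Their bases are the three segments of $\{y=0\}$ where $e_3\leq0$. They lie in $Y_0$, because $\xi_3<4$.

\smallskip
\emph{Step 2: adding two lines.} Put
$$
P_0=(x-x_1)\,y\,(u-u_2),\qquad P_1=(x-x_2)\,y\,(u-u_1).
$$
These are polynomials of bidegree $(1,2)$ in $(x,y)$. Their zero sets meet transversally, exactly at the four crossings of $\{F=0\}$. Let $g_0(x)$ be a monic quartic with four distinct negative roots, different from $x_1$ and $x_2$, and let $g=g_0P_0P_1$. Then $g(x,0)$ has six simple negative roots and is positive for $x\geq0$. For small $\mu$, put
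$$
H=yF-\mu g,\qquad G=yH,\qquad D=xG .
$$

The curve $\{H=0\}$ is a small perturbation of $\{yF=0\}$. The four crossings of $\{F=0\}$ persist, because $g$ vanishes there to order two. The six crossings on $\{y=0\}$ are smoothed, because $g>0$ there. The new curve meets $\{y=0\}$ transversally, at the roots of $g(x,0)$. It meets each of the lines $x=0$ and $x=\infty$ in seven distinct points off $\{y=0\}$. So all real singular points of $\{D=0\}$ are crossings.

For $\mu=0$ we have $D=y^2D_0$. Thus, up to isotopy, $Y(D)$ differs from $Y(D_0)$ only near $\{y=0\}$, in the following way.
\begin{itemize}
\item Over $x<0$, the component $Y_0$ contains a strip around $\{y=0\}$. In this strip $\{H=0\}$ is a graph which crosses the line $\{y=0\}$ six times, and $D>0$ exactly between the graph and the line. So seven open discs are removed from $Y_0$, which stays connected.
\item Over $x>0$, we have $H<0$ on the line. Near it, $Y(D)$ consists of the line and the sets $\{y>0,\,H\leq0\}$ and $\{y<0,\,H\geq0\}$. The first set is $\{y>0,\,F\leq0\}$ with a thin collar of the line added. The second is $\{y<0,\,F\leq0\}$ with a thin collar removed. So the three half-discs become separate components, and four bands are attached to $Y_0$ along the four intervals where $e_3>0$.
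\end{itemize}
Hence $Y(D)$ consists of three discs, two components of Euler characteristic $-1$, and one of Euler characteristic $-28-7-4=-39$. Their first Betti numbers are $0,0,0,2,2,40$.

\smallskip
\emph{Step 3: the polynomials $Q_i$.} Expand $E$ in the basis
$$
(x-x_1)^i(x-x_2)^{6-i}(u-u_1)^j(u-u_2)^{3-j},\qquad 0\leq i\leq6,\quad 0\leq j\leq3 .
$$
Since $\{E=0\}$ is singular at $(x_1,u_1)$ and $(x_2,u_2)$, only terms with $2\leq i+j\leq7$ occur. Such a term contains $\min(i,3-j)$ factors $(x-x_1)(u-u_2)$ and $\min(6-i,j)$ factors $(x-x_2)(u-u_1)$. The sum of these two numbers is $\min(3,\,i+j,\,9-i-j)\geq2$. So $E$ is a quadratic form in these two factors, with coefficients of bidegree $(4,1)$.

It follows that $F=y^3E$ is a quadratic form in $P_0,P_1$ with coefficients of bidegree $(4,2)$. Thus $G=y^2F-\mu yg_0P_0P_1$ is a quadratic form in $P_0,P_1$ with coefficients of bidegree $(4,4)$.
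\end{proof}

\section{A curve of bidegree $(6,3)$}\label{seccubic}

\begin{proof}[Proof of Lemma \ref{lemcubic}]
We use the polynomials of Section \ref{seccurves} with $n=3$, and put $\rho=4\kappa/(1+\kappa)^2\in(0,1)$.

\smallskip
\emph{Two auxiliary polynomials.} We need a cubic $f$ and a sextic $h$ with $f(0)=h(0)=1$, such that $f>0$ on $[0,\infty)$, $h$ has six simple positive roots, and $f^2-\rho h$ has six simple negative roots. Take
$$
f_0=(x+1)(x+2)(x+3),\qquad h_0=\gamma(x-1)\cdots(x-6),
$$
with $\gamma$ small. Then $f_0^2-h_0$ has a root close to each root of $f_0$ on either side. Between the largest of these six roots and $1$, the ratio $h_0/f_0^2$ passes from $1$ to $0$, so it equals $\rho$ at some $x_0$. The polynomials $f(x)=f_0(x+x_0)/f_0(x_0)$ and $h(x)=h_0(x+x_0)/h_0(x_0)$ have the required properties.

\smallskip
\emph{Definition of $E$.} The curve defined by
$$
LM=u^3-(a+b)u^2+(ab+c)u-ac
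$$
has six crossings, on the graph $u=a(x)$ and in the quadrant $x<0$, $u<0$. Choose two of them, $(x_1,u_1)$ and $(x_2,u_2)$. Since $a$ is strictly monotone for $x<0$, we have $u_1\neq u_2$. For small $\eta$, and then small $\tau$, put
$$
E=h(\tau x)\,u^3-f(\tau x)(a+b)\,u^2+(ab+c)\,u-ac-\eta(x-x_1)^2(x-x_2)^2+r .
$$
Here $r=r_0(x)+r_1(x)u$, with $\deg r_0\leq3$ and $\deg r_1\leq1$, is chosen so that $E$ and its first derivatives vanish at the two chosen points. The conditions on $\partial E/\partial u$ determine $r_1$, and Hermite interpolation then determines $r_0$. For $\tau=0$ the solution is $r=0$, so $r=O(\tau)$. In particular, the coefficients of $E$ are close to those of $LM$.

\smallskip
\emph{Property 1.} The discriminant of $E$ has degree at most $24$. We find $24$ roots, counted with multiplicity.
\begin{itemize}
\item The two chosen crossings persist. They give two roots of multiplicity at least two.
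\item Near each of the other four crossings, the remaining root of $LM$ is $av_1>a$. So $LM(x,\cdot)$ has a nondegenerate local maximum, whose value is zero at the crossing and positive on both sides of it. For $E$, the term in $\eta$ makes this value negative at the abscissa of the crossing, so it vanishes once on each side. This gives eight roots. At the corresponding double roots, $xu>0$ and $E(x,\cdot)\leq0$ locally.
\item The six roots of $b^2-4c$ are simple roots of the discriminant of $LM$, so they persist. Over them $xuLM=xu(u-a)(u-u_0)^2$, with $x>0$ and $u_0$ strictly between $0$ and $a$. This is $\leq0$ near $u_0$.
\item As $\tau\to0$,
$$
\tau^9E(x/\tau,u/\tau^3)\longrightarrow u\big(h(x)u^2-(1+\kappa)f(x)x^3u+\kappa x^6\big).
$$
The six negative roots of $f^2-\rho h$ are simple roots of the discriminant of this limit. They give six roots of order $1/\tau$. Over them, $xu$ times the limit equals $xh(x)u^2(u-u_0)^2$, with $x<0$, $h(x)>0$ and $u_0\neq0$. This is $\leq0$.
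\end{itemize}
Since $4+8+6+6=24$, there are no other roots, including at $x=\infty$, and the multiplicities are as stated. In each case the sign condition is the strict inequality $xu\,\partial^2E/\partial u^2<0$ at the double root, so it survives the perturbations.

\smallskip
\emph{Property 2.} The polynomials $e_0$ and $e_1$ are close to $ac$ and $ab+c$. The roots of $ac$ are $\pm1,\pm2,\pm3$. At the negative ones, $ab+c=ab=a^2v_2>0$. At the positive ones, $ab+c=c>0$ and $M$ has no real root. Exactly two roots of $b^2-4c$ lie in each of $(1,2)$ and $(2,3)$.

\smallskip
\emph{Property 3.} On $[4,\infty)$ the polynomials $a$, $b=a(v_1+v_2)$ and $c$ are positive, hence so is $e_2=f(\tau x)(a+b)$. The polynomials $e_0$ and $e_1$ differ from the sextics $ac$ and $ab+c$ by small polynomials of lower degree, so they are positive there too. The roots of $e_3=h(\tau x)$ are simple, positive and of order $1/\tau$.

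\smallskip
\emph{Property 4.} Over $x=0$ and $x=4$, the polynomial $LM$ has three distinct nonzero real roots, hence so has $E$. Neither $e_0$ nor the discriminant vanishes on $[4,\infty]$, so the same holds over $x=\infty$.
\end{proof}

\end{document}
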